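# Sums of Apéry polynomials modulo $p^3$ and singular moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n(x)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2x^k$, and let $p>3$ be a prime. Z.-W. Sun proved that
$$\sum_{k=0}^{p-1}A_k(x)\equiv\Big(\frac xp\Big)\sum_{k=0}^{p-1}\frac{\binom{4k}{k,k,k,k}}{(256x)^k}\pmod p$$
for every $p$-adic unit $x$, and conjectured that this holds modulo $p^2$ for fifteen rational values of $x$. We find the exact form of this congruence modulo $p^3$ for every $p$-adic unit $x$. It follows that Sun's congruence holds modulo $p^2$ if and only if its two sides are divisible by $p$, or $x$ is congruent modulo $p^2$ to a singular value of a certain modular function of level $2$. This proves the conjecture in full. We also refine Sun's congruence for $\sum_{k=0}^{p-1}(-1)^kA_k(x)$ modulo $p^4$, and confirm a conjecture of Z.-H. Sun on $\sum_{k=0}^{p-1}A_k(1)$ modulo $p^3$ for $p\equiv5,7\pmod 8$.

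*2020 Mathematics Subject Classification.* Primary 11A07, 11B65; Secondary 11F33, 11G15.

## 1. Introduction

For $n\in\mathbb N=\{0,1,2,\ldots\}$, the $n$th Apéry polynomial is
$$A_n(x)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2x^k .$$
Apéry used the numbers $A_n=A_n(1)$ to show that $\zeta(3)$ is irrational. For any odd prime $p$, Z.-W. Sun [Su, Theorem 1.1(i)] proved that
$$\sum_{k=0}^{p-1}(-1)^kA_k(x)\equiv\sum_{k=0}^{p-1}\frac{\binom{2k}k^3}{16^k}x^k\pmod{p^2},\tag{1.1}$$
and that every $p$-adic unit $x$ satisfies
$$\sum_{k=0}^{p-1}A_k(x)\equiv\Big(\frac xp\Big)\sum_{k=0}^{p-1}\frac{\binom{4k}{k,k,k,k}}{(256x)^k}\pmod p,\tag{1.2}$$
where $(\frac\cdot p)$ is the Legendre symbol. He conjectured [Su, Conjecture 4.1(ii)] that (1.2) holds modulo $p^2$ if $p>3$ and the unit $x$ is one of
$$\begin{gathered}1,\ -4,\ 9,\ -48,\ 81,\ -324,\ 2401,\ 9801,\ -25920,\ -777924,\ 96059601,\\ \frac{81}{256},\ -\frac9{16},\ \frac{81}{32},\ -\frac{3969}{256}.\end{gathered}\tag{1.3}$$

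Guo and Zeng [GZ] expressed the left side of (1.2) modulo $p^2$ as a single sum, and Wang and Sun [WS] settled the case $x=1$. Beukers [B] introduced a modular method for such problems. His work and that of Z.-H. Sun and Ye [SY] show that, for $x=1$, (1.2) holds modulo $p^3$ when $p\equiv1,3\pmod8$, and (1.1) holds modulo $p^3$ when $p\equiv1\pmod3$. These papers also evaluate the right side of (1.2) modulo $p^3$ for the numbers (1.3), at the primes which split in the corresponding quadratic fields. As far as we know, the fourteen cases of the conjecture with $x\ne1$ have remained open.

Let $\mathbb H$ be the upper half-plane, and for $\tau\in\mathbb H$ put $q^a=e^{2\pi ia\tau}$. With $\eta$ the Dedekind eta function, set
$$s(\tau)=\frac18\Big(\frac{\eta(\tau)}{\eta(2\tau)}\Big)^{12},\qquad y=\frac{s+s^{-1}}2,\qquad X=y^2=\frac{q^{-1}+104+4372q+\cdots}{256}.$$
If $\tau$ is imaginary quadratic, we call the algebraic number $X(\tau)$ a *singular value* with field $\mathbb Q(\tau)$. We fix a field embedding $\mathbb Q_p\hookrightarrow\mathbb C$, so that we may speak of singular values in $\mathbb Z_p$. The choice does not matter, because conjugates of singular values are singular values.

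For a prime $p>3$ we write
$$T_j(x)=\sum_{k=0}^{p-1}k^j\frac{\binom{4k}{k,k,k,k}}{(256x)^k},\qquad T(x)=T_0(x),\qquad R(x)=\sum_{k=0}^{(p-3)/2}\frac{(4k+1)\binom{4k}{2k}}{(2k+1)^3\binom{2k}k^2x^k}.$$
For $a\in1+p\mathbb Z_p$, the symbol $\sqrt a$ denotes the square root lying in $1+p\mathbb Z_p$.

Our main result is the following.

**Theorem 1.1.** *Let $p>3$ be a prime and let $x\in\mathbb Z_p$ with $p\nmid x$.*

(i) *Suppose that $p\nmid T(x)$. Then there is exactly one singular value $x_0\in\mathbb Z_p$ with $x_0\equiv x\pmod p$. The prime $p$ splits in its field, and*
$$\sum_{k=0}^{p-1}A_k(x)\equiv\Big(\frac xp\Big)\sqrt{\frac{x_0}x}\;T(x)+\Big(\frac{x-1}p\Big)\frac{p(x-x_0)}{2x}+p^2R(x)\pmod{p^3}.\tag{1.4}$$

(ii) *Suppose that $p\mid T(x)$ and $x\not\equiv1\pmod p$. Then $p^2\mid T(x)$, $p\mid T_1(x)$, $p\nmid T_2(x)$, and*
$$\sum_{k=0}^{p-1}A_k(x)\equiv\Big(\frac xp\Big)T(x)+\frac{(\frac xp)xp^2+2(\frac{x-1}p)(x-1)pT_1(x)}{4(x-1)T_2(x)}+p^2R(x)\pmod{p^3}.\tag{1.5}$$

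(iii) *Suppose that $p\mid T(x)$ and $x\equiv1\pmod p$. Then $p^2\mid T(1)$, $p\nmid T_1(x)$, and*
$$\sum_{k=0}^{p-1}A_k(x)\equiv\frac{T(x)}{\sqrt x}-\frac{p^2}{2T_1(x)}+p^2R(x)\pmod{p^3}.\tag{1.6}$$

*Remark* 1.1. The existence of $x_0$ is a form of Deuring's lifting theorem; we give a direct proof. The divisibilities $p^2\mid T(x)$ and $p\mid T_1(x)$ in part (ii) are due to Z.-H. Sun (see [S2, (2.11)]).

**Corollary 1.1.** *Let $p>3$ be a prime and let $x\in\mathbb Z_p$ with $p\nmid x$. Take $x_0$ as in Theorem 1.1(i) if $p\nmid T(x)$, and put $x_0=x$ otherwise. Then*
$$\sum_{k=0}^{p-1}A_k(x)\equiv\Big(\frac xp\Big)\frac{x+x_0}{2x}\sum_{k=0}^{p-1}\frac{\binom{4k}{k,k,k,k}}{(256x)^k}\pmod{p^2}.\tag{1.7}$$
*Thus (1.2) holds modulo $p^2$ if and only if $p\mid T(x)$, or $x$ is congruent modulo $p^2$ to a singular value in $\mathbb Z_p$.*

*Proof.* Reduce (1.4)–(1.6) modulo $p^2$, and note that $\sqrt{x_0/x}\equiv(x+x_0)/(2x)\pmod{p^2}$. ∎

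**Corollary 1.2.** *Let $p>3$ be a prime and let $x\in\mathbb Z_p$ be a singular value with $p\nmid x$. Then (1.2) holds modulo $p^2$. In particular, Sun's conjecture is true for all fifteen numbers (1.3). Moreover, if $p\nmid T(x)$ then*
$$\sum_{k=0}^{p-1}A_k(x)\equiv\Big(\frac xp\Big)T(x)+p^2R(x)\pmod{p^3}.\tag{1.8}$$
*If $p$ does not split in the field of $x$, and $x\not\equiv1\pmod p$, then $p^2\mid\sum_{k=0}^{p-1}A_k(x)$.*

*Proof.* By Theorem 1.1 and Corollary 1.1, we need only know that the numbers (1.3) are singular values. This is classical (cf. [B, Appendix C] and [SY]). They are $X((1+\sqrt{-7})/4)$, the values $X(\sqrt{-2m}/2)$ with $m=1,2,3,5,9,11,29$, and the values $X((1+\sqrt{-m})/2)$ with $m=3,5,7,9,13,25,37$. ∎

*Remark* 1.2. (i) For every prime $p>3$, the modulus $p^2$ in the first assertion of Corollary 1.2 is best possible. Indeed, modulo $p$ both $T$ and $R$ are nonzero polynomials in $1/x$ of degree less than $p/4$. So some nonzero residue class has $p\nmid T(x)R(x)$. By (1.8), the congruence (1.2) fails modulo $p^3$ at the singular value in that class.

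(ii) The evaluations of $T(x)$ in [SY] now carry over to Apéry polynomials. For example, [SY, Theorem 1.11] and Corollary 1.2 show that for any prime $p>5$ we have, modulo $p^2$,
$$\sum_{k=0}^{p-1}A_k(-4)\equiv\begin{cases}4a^2-2p&\text{if }p=a^2+5b^2\ (a,b\in\mathbb Z),\\2a^2-2p&\text{if }2p=a^2+5b^2\ (a,b\in\mathbb Z),\\0&\text{if }(\frac{-5}p)=-1.\end{cases}$$

Theorem 1.1 rests on a congruence between $q$-series. Put
$$F(\tau)=1+24\sum_{m=1}^\infty\frac{mq^m}{1+q^m}.$$
Congruences between polynomials or series are understood coefficientwise.

**Theorem 1.2.** *For any prime $p>3$ we have, in $\mathbb Z_p((q))$,*
$$\sum_{k=0}^{p-1}A_k(X(\tau))\equiv\frac{F(\tau)\,y(p\tau)}{F(p\tau)\,y(\tau)}+p^2X(\tau)^{p-1}R(X(\tau))\pmod{p^3}.\tag{1.9}$$

*Remark* 1.3. This is a companion to Beukers' congruence $T(X(\tau))\equiv F(\tau)/F(p\tau)\pmod{p^3}$ [B, Theorem 1.13], which we reprove for completeness. The use of modular equations to prove such congruences, and to specialize them at fixed points of Dwork's lift $X(\tau)\mapsto X(p\tau)$, comes from [B]. The new point is that the Apéry polynomials correspond to the form $y/F$ of weight $-2$.

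The congruence (1.1) can also be refined by two powers of $p$.

**Theorem 1.3.** *For any prime $p>3$ we have*
$$\sum_{k=0}^{p-1}(-1)^kA_k(x)\equiv\sum_{k=0}^{p-1}\frac{\binom{2k}k^3}{16^k}\bigg(1-\frac{p^2}2\sum_{j=1}^k\frac{(3j-1)16^j}{j^3\binom{2j}j^3}\bigg)x^k\pmod{p^4}.\tag{1.10}$$

Our last theorem treats $x=1$ at the primes not covered in [B] and [SY].

**Theorem 1.4.** *Let $p>3$ be a prime. If $p\equiv5,7\pmod8$, then*
$$\sum_{k=0}^{p-1}A_k\equiv\frac{17}9\sum_{k=0}^{p-1}\frac{\binom{4k}{k,k,k,k}}{256^k}\pmod{p^3}.\tag{1.11}$$
*If $p\equiv2\pmod3$, then*
$$\sum_{k=0}^{p-1}(-1)^kA_k\equiv-\frac54\sum_{k=0}^{p-1}\frac{\binom{2k}k^3}{16^k}\pmod{p^3}.\tag{1.12}$$

*Remark* 1.4. Let $C=p^2\binom{\lfloor p/4\rfloor}{\lfloor p/8\rfloor}^{-2}$. G.-S. Mao showed that $T(1)\equiv C/3$ or $-3C/2\pmod{p^3}$, according as $p\equiv5$ or $7\pmod8$ (see [SY, (1.4)]). So (1.11) gives $\sum_{k=0}^{p-1}A_k\equiv17C/27$ or $-17C/6\pmod{p^3}$ respectively, as conjectured by Z.-H. Sun [S1, Section 4].

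We prove Theorems 1.1 and 1.2 in Section 2, and Theorems 1.3 and 1.4 in Section 3. Section 4 states a converse that we have not been able to prove.

## 2. Proofs of Theorems 1.1 and 1.2

From now on $p>3$ is a prime and $n=(p-1)/2$. For $k,m\in\mathbb N$ put
$$u_k(m)=\binom mk^2\binom{m+k}k^2,\qquad v_k(m)=(m-k)^2u_k(m).$$
Then
$$v_k(m+1)=(m+k+1)^2u_k(m),\qquad(k+1)^4u_{k+1}(m)=(m-k)^2(m+k+1)^2u_k(m),\tag{2.1}$$
and for $0\le k<p$ we have
$$v_k(0)=0,\qquad v_k(p)=p^2\prod_{j=1}^k\Big(1-\frac{p^2}{j^2}\Big)^2\equiv p^2\pmod{p^4}.\tag{2.2}$$
Let $c_k=\sum_{m=0}^{p-1}u_k(m)$, which is the coefficient of $x^k$ in $\sum_{m=0}^{p-1}A_m(x)$, and set
$$P(x)=\sum_{k=0}^nc_kx^k.$$

**Lemma 2.1.** *We have $c_n\equiv256^n\pmod{p^3}$ and*
$$(k+1)(4k+3)(4k+5)c_{k+1}\equiv2(2k+1)^3c_k\pmod{p^3}\quad(0\le k\le p-2).\tag{2.3}$$
*Also,*
$$\sum_{k=0}^{p-1}A_k(x)\equiv P(x)+p^2x^{p-1}R(x)\pmod{p^3}.\tag{2.4}$$

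*Proof.* Let $H(m)=m\big((4k+3)m^2-(k+1)^2(8k+5)\big)v_k(m)$. By (2.1),
$$H(m+1)-H(m)=(k+1)^3\big((k+1)(4k+3)(4k+5)u_{k+1}(m)-2(2k+1)^3u_k(m)\big).$$
Summing over $0\le m<p$ and using (2.2), we get (2.3).

Morley's congruence $(-1)^n\binom{p-1}n\equiv4^{p-1}\pmod{p^3}$ and the congruence $\sum_{j=1}^nj^{-2}\equiv0\pmod p$ give
$$c_n=\binom{p-1}n^2\sum_{j=0}^n\binom{p-1+j}j^2\equiv256^n\Big(1+\sum_{j=1}^n\frac{p^2}{j^2}\Big)\equiv256^n\pmod{p^3}.$$

Finally, $c_{p-1}=\binom{2p-2}{p-1}^2\equiv p^2\pmod{p^3}$. Taking $k=p-2-j$ in (2.3), we find successively that
$$c_{p-2-j}\equiv\frac{(j+1)(4j+3)(4j+5)}{2(2j+3)^3}\,c_{p-1-j}\pmod{p^3}\quad(0\le j\le n-2).$$
The fraction is the ratio of the coefficients of $x^{-j-1}$ and $x^{-j}$ in $R(x)$. This proves (2.4). ∎

Let $\Gamma$ be the group generated by $\Gamma_0(2)$ and the involution $\omega:\tau\mapsto-1/(2\tau)$. We use the following classical facts (see [C, Chapter 4] and [B, Appendix C]). The function $X$ is a Hauptmodul for $\Gamma$, and it maps $\Gamma\backslash\mathbb H$ bijectively onto $\mathbb C$. Klein's invariant is $j(\tau)=64(s^2+4)^3/s^4$. Moreover,
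$$F^4=256X\,\eta(\tau)^8\eta(2\tau)^8,\qquad F=\sum_{k=0}^\infty\frac{\binom{4k}{k,k,k,k}}{(256X)^k},\tag{2.5}$$
the second being an identity of $q$-series.

Put $z=(s-s^{-1})/2$, so that $z^2=X-1$. The series $s,y,z,F$ are units of $\Lambda=\mathbb Z_p((q^{1/2}))$. For $f\in\Lambda$ define
$$\delta f=-2q\frac{df}{dq},\qquad f'=\frac{\delta f}F,\qquad f^\sigma(\tau)=f(p\tau).$$
Then $f^\sigma\equiv f^p\pmod p$. Since $\delta s=Fs$, we have $s'=s$, $y'=z$ and $z'=y$. With $V=-3/(4X)$, set
$$Lf=f'''+Vf'+\tfrac12V'f,\qquad\langle f,g\rangle=fg''+f''g-f'g'+Vfg.$$
A direct calculation gives
$$L(y^a)=z\Big(a^3y^{a-1}-\big(a-\tfrac12\big)(a-1)\big(a-\tfrac32\big)y^{a-3}\Big)\quad(a\in\mathbb Z).\tag{2.6}$$
We abbreviate $T(X)$ and $P(X)$ to $T$ and $P$, and we put
$$h=F/F^\sigma,\qquad r=y^\sigma/y.$$

**Lemma 2.2.** *For $f,g\in\Lambda$ we have*
$$(f^\sigma)'=\frac ph(f')^\sigma,\qquad L(hf^\sigma)=\frac{p^3}{h^2}(Lf)^\sigma,\qquad\langle hf^\sigma,hg^\sigma\rangle=p^2\langle f,g\rangle^\sigma.$$

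*Proof.* By (2.5) and (2.6), $LF=0$. Hence $\langle F,F\rangle'=2F\,LF=0$. As $\langle F,F\rangle$ has no constant term, it is zero. Using these two relations and the Leibniz rule, we get for $\alpha,\beta\in\Lambda$
$$L(F\alpha)=F^{-2}\delta^3\alpha,\qquad\langle F\alpha,F\beta\rangle=\alpha\,\delta^2\beta+\beta\,\delta^2\alpha-\delta\alpha\,\delta\beta.$$
(The first formula is a form of Bol's identity.) The lemma follows because $hf^\sigma=F\cdot(f/F)^\sigma$ and $\delta(\alpha^\sigma)=p(\delta\alpha)^\sigma$. ∎

Next we introduce the conjugates of $h$ and $r$. For an integer matrix $M=\left(\begin{smallmatrix}a&b\\2c&d\end{smallmatrix}\right)$ of odd determinant, put $\chi(M)=(-1)^{b+c}$. The function $\chi$ is multiplicative and is invariant under conjugation by $\omega$. From $s(\tau+1)=-s(\tau)$ and $s(\omega\tau)=1/s(\tau)$ we see that $F$ has weight $2$ on $\Gamma_0(2)$, and that
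$$F(\omega\tau)=-2\tau^2F(\tau),\qquad y(\omega\tau)=y(\tau),\qquad y(\gamma\tau)=\chi(\gamma)y(\tau)\quad(\gamma\in\Gamma_0(2)).$$
When $\det M=p$, define
$$h_M(\tau)=(2c\tau+d)^2\frac{F(\tau)}{F(M\tau)},\qquad r_M(\tau)=\chi(M)\frac{y(M\tau)}{y(\tau)}.$$
The pair $(h_M,r_M)$ depends only on the coset $\Gamma_0(2)M$. Composing it with $\gamma\in\Gamma$ replaces $M$ by $\gamma^{-1}M\gamma$.

There are $p+1$ cosets. The matrix $\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ gives the pair $(h,r)$, and the matrices $\left(\begin{smallmatrix}1&2l\\0&p\end{smallmatrix}\right)$ give the pairs
$$\bigg(\frac{p^2F(\tau)}{F((\tau+2l)/p)},\ \frac{y((\tau+2l)/p)}{y(\tau)}\bigg)\qquad(0\le l<p).\tag{2.7}$$
With $M$ and $M'$ running over the cosets, put $N=p^{2p}\prod_Mh_M^{-1}$ and
$$G(Z)=N\prod_M(Z-h_M),\qquad G^*(Z)=N\sum_Mr_M\prod_{M'\ne M}(Z-h_{M'}).$$

**Lemma 2.3.** *The coefficients of $G$ and $G^*$ lie in $\mathbb Z[\frac12][X,X^{-1}]$. Moreover $h\equiv T\pmod{p^3}$, $N\equiv1\pmod p$, and $G(Z)\equiv Z^p(Z-T)\pmod p$.*

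*Proof.* By (2.5), $1/h_M$ and $r_M$ are holomorphic wherever $X\ne0$. So the coefficients of $G$ and $G^*$ are modular functions for $\Gamma$ with poles only at $X=0,\infty$, that is, Laurent polynomials in $X$.

Let $\zeta=e^{2\pi i/p}$. The pairs (2.7) have expansions over $\mathbb Z[\zeta]$ and are permuted by the Galois group of $\mathbb Q(\zeta)$. Hence these Laurent polynomials have $q$-expansions over $\mathbb Z$. Since $256X\in q^{-1}+\mathbb Z[[q]]$, the first assertion follows.

Modulo $1-\zeta$ we have $\prod_lF((\tau+2l)/p)\equiv F(\tau)$ and $F^\sigma\equiv F^p$. Thus $N\equiv1$ and $G(Z)\equiv Z^p(Z-h)$ modulo $p$.

The coefficients of $G$ are bounded at $i\infty$, and they become holomorphic after multiplication by $F^{p+1}$. By (2.5) they are polynomials in $1/X$ of degree at most $(p+1)/4$. This applies in particular to $N$ and $N\sum_Mh_M$.

For a series $\alpha=\sum_m\alpha_mq^{m/2}$ we have
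$$\sum_{l=0}^{p-1}\alpha\Big(\frac{\tau+2l}p\Big)=p\sum_m\alpha_{pm}q^{m/2}.\tag{2.8}$$
Applying this to $1/F$, we obtain
$$h\equiv\sum_Mh_M\equiv\Big(N\sum_Mh_M\Big)\big(1+(1-N)+(1-N)^2\big)\pmod{p^3}.$$
The right side is a polynomial in $1/X$ of degree at most $3(p+1)/4<p$. By (2.5), the series $h$, $F$ and $T$ agree modulo $q^p$. So this polynomial is congruent to $T$ modulo $p^3$. ∎

*Proof of Theorem 1.2.* Consider the modular function $\widetilde P=\sum_Mh_Mr_M$ for $\Gamma$. By (2.5), $y/F$ is holomorphic on $\mathbb H$, and hence so is $\widetilde Py/F$. Thus $X\widetilde P=yF\cdot(\widetilde Py/F)$ is holomorphic and vanishes where $X=0$. So $\widetilde P$ is a polynomial in $X$.

Applying (2.8) to $y/F$ gives
$$\widetilde P-hr\in p^3\mathbb Z_p[[q]].$$
Since $hr=q^{-n}+\cdots$, the polynomial $\widetilde P$ has $p$-integral coefficients, degree $n$ and leading coefficient $256^n$. By Lemma 2.2,
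$$L(y\widetilde P)\equiv L(hy^\sigma)\equiv0\pmod{p^3}.$$
By (2.6) with $a=2k+1$, the coefficients of $\widetilde P$ therefore satisfy (2.3) for $0\le k<n$. In this range $p\nmid2k+1$, so the recurrence and the leading coefficient determine all the coefficients modulo $p^3$. Lemma 2.1 now yields
$$P\equiv\widetilde P\equiv hr\pmod{p^3}.\tag{2.9}$$
Together with (2.4), this is (1.9). ∎

To specialize (2.9), let $\mathcal O$ be the $p$-adic completion of $\mathbb Z_p[X,X^{-1},T^{-1}]$. The $q$-expansion map from $\mathcal O$ to the $p$-adic completion $\widehat\Lambda$ of $\Lambda$ is injective modulo $p$. Hence identities and congruences in $\mathcal O$ can be checked on $q$-expansions.

Let $\mathcal U=\{\xi\in\mathbb Z_p^\times:p\nmid T(\xi)\}$. Each element of $\mathcal O$ defines a function on $\mathcal U$, and it has a Taylor expansion in $\mathbb Z_p[[X-\xi]]$ at each $\xi\in\mathcal U$.

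**Lemma 2.4.** *The series $h$, $r$, $\psi=X^\sigma$ and $\phi=z^\sigma/z$ belong to $\mathcal O$, and*
$$\psi=Xr^2=1+(X-1)\phi^2,\qquad\frac{d\psi}{dX}=\frac{pr\phi}h.\tag{2.10}$$
*Modulo $p$ we have $r\equiv X^n$, $\psi\equiv X^p$ and $\phi\equiv(X-1)^n$. If $\xi\in\mathcal U$ and $\xi=X(\tau)$, then there is a matrix $M$ of determinant $p$ as above with $h(\xi)=h_M(\tau)$ and $\psi(\xi)=X(M\tau)$.*

*Proof.* As statements about $q$-series, the congruences and (2.10) follow from the definitions and Lemma 2.2, since $X'=2yz$.

By Lemma 2.3 and Hensel's lemma, $G$ has exactly one root congruent to $T$ modulo $p$, both in $\mathcal O$ and in $\widehat\Lambda$. Hence $h\in\mathcal O$. Write $G_Z=\partial G/\partial Z$. Then $G_Z(h)\equiv T^p\pmod p$ is a unit, so $r=G^*(h)/G_Z(h)\in\mathcal O$. Thus $\psi\in\mathcal O$. Since $d\psi/dX\in p\mathcal O$, (2.10) shows that $\phi\in\mathcal O$.

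Now put $X=\xi$. The value of $N$ is a unit, so all the $h_M(\tau)$ are finite, and they are the roots of the specialized polynomial $G$. The number $h(\xi)$ is a simple root, so it equals $h_M(\tau)$ for exactly one coset. The formula $r=G^*(h)/G_Z(h)$ then gives $r(\xi)=r_M(\tau)$. Therefore $\psi(\xi)=\xi r(\xi)^2=X(M\tau)$. ∎

*Proof of Theorem 1.1(i).* Let $\mathcal D=x+p\mathbb Z_p\subset\mathcal U$. Since $\psi\equiv X^p\pmod p$, the map $\psi$ sends $\mathcal D$ to itself, and
$$\psi(\xi+u)\equiv\psi(\xi)+\frac{d\psi}{dX}(\xi)\,u\pmod{pu^2}\qquad(\xi\in\mathcal D,\ u\in p\mathbb Z_p).\tag{2.11}$$
By (2.10),
$$\frac{d\psi}{dX}(\xi)\equiv\Big(\frac{x(x-1)}p\Big)\frac p{T(x)}\pmod{p^2}\qquad(\xi\in\mathcal D).\tag{2.12}$$
Thus $\psi$ is a contraction of $\mathcal D$. Let $x_0$ be its fixed point.

We first show that $x_0$ is singular. Write $x_0=X(\tau)$ and take $M$ from Lemma 2.4. Then $\gamma M\tau=\tau$ for some $\gamma\in\Gamma$, which we represent by an integer matrix of determinant $e\in\{1,2\}$. The determinant $ep$ of $\gamma M$ is not a square. So $\gamma M$ is not scalar, and $\tau$ is imaginary quadratic.

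Let $(c,d)$ be the bottom row of $\gamma M$, and put $\alpha=c\tau+d$. Then $\alpha\bar\alpha=ep$, and the transformation law of $F$ gives $h(x_0)=\pm\alpha^2/e$. Hence $\alpha^2\in\mathbb Z_p^\times$. If $\alpha^2$ were rational it would equal $\pm ep$, which is not a unit. So $\mathbb Q(\tau)=\mathbb Q(\alpha^2)\subset\mathbb Q_p$, and $p$ splits in $\mathbb Q(\tau)$.

Next we claim that
$$\xi\in\mathcal D\ \text{ and }\ \psi(\xi)=x_0\quad\Longrightarrow\quad\xi=x_0.\tag{2.13}$$
If $x\not\equiv1\pmod p$, this follows from (2.11) and (2.12). If $x\equiv1\pmod p$, then $x_0=1$ by (2.10). Differentiating $\psi=1+(X-1)\phi^2$ and cancelling $\phi$, we get
$$\phi+2(X-1)\frac{d\phi}{dX}=\frac{pr}h.$$
Since $\phi\equiv(X-1)^n\pmod p$ and $n\ge2$, the second term on the left is divisible by $p^2$ at every point of $\mathcal D$. So $\phi$ has no zero in $\mathcal D$, and (2.13) follows from (2.10).

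Now let $\xi=X(\tau_0)\in\mathcal D$ be any singular value, with field $K$, and let $\xi_k$ be its $k$th iterate under $\psi$. By Lemma 2.4, $\xi_k=X(\tau_k)$, where $\tau_{k+1}$ is the image of $\tau_k$ under an integer matrix of determinant $p$. The multiplier ring of $\mathbb Z+\mathbb Z\tau_k$ is therefore an order of $K$ of conductor $f_0p^{a_k}$, where $f_0$ is prime to $p$ and independent of $k$.

The ring class field of this order is $K(j(\tau_k))$. Since $s^2+s^{-2}=4X-2$, it has degree at most $4$ over $\mathbb Q(\xi_k)\subset\mathbb Q_p$. So the ramification index of $p$ in it is at most $4$. On the other hand, the ring class field of conductor $f_0p^a$ is totally ramified above $p$ over that of conductor $f_0$, and its degree tends to infinity with $a$. (See [Co] for the theory of ring class fields.) Hence the $a_k$ are bounded, and the $\xi_k$ take only finitely many values. As $\xi_k\to x_0$, some $\xi_k$ equals $x_0$. By (2.13), $\xi=x_0$. This proves uniqueness.

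Finally, $r(x)^2=\psi(x)/x$ and $r(x)\equiv(\frac xp)\pmod p$. So (2.11) and (2.12), with $\xi=x_0$, give
$$r(x)\equiv\Big(\frac xp\Big)\sqrt{\frac{x_0}x}+\Big(\frac{x-1}p\Big)\frac{p(x-x_0)}{2x\,T(x)}\pmod{p^3}.$$
By (2.9) and Lemma 2.3, $P(x)\equiv T(x)r(x)\pmod{p^3}$. Now (1.4) follows from (2.4). ∎

*Proof of Theorem 1.1(ii) and (iii).* Put $f=yP$. Then $T\equiv h$ and $f\equiv hy^\sigma$ modulo $p^3$. Since $\langle1,1\rangle=V$ and $\langle1,y\rangle=y(1+V)$, Lemma 2.2 gives
$$\langle T,T\rangle\equiv p^2V^p,\qquad\langle T,f\rangle\equiv p^2y^p(1+V^p)\pmod{p^3},\tag{2.14}$$
$$Tf'-T'f\equiv pTz^p\pmod{p^2},\tag{2.15}$$
and also $LT\equiv0$ and $f\equiv y^pT$ modulo $p$.

All these terms lie in the ring $B=\mathbb Z_p[s,s^{-1},y^{-1}]$, on which our derivation is $s\,d/ds$. The map $B\to\Lambda$ is injective modulo $p$, so the congruences hold in $B$.

Let $p\mid T(x)$, and suppose first that $x\not\equiv1\pmod p$ or that $x=1$. We evaluate at a point with $y^2=x$ and $z^2=x-1$. Its coordinates lie in an unramified extension of $\mathbb Z_p$. At this point,
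$$T'=-\frac{2z}yT_1(x),\qquad T''=\frac{4(x-1)T_2(x)-2T_1(x)}x.\tag{2.16}$$

The first congruence in (2.14) shows that $p\mid T'$ at the point. Suppose that also $p\mid T''$. Since $LT\equiv0\pmod p$, all derivatives of $T$ would then vanish there modulo $p$, so the reduction of $T$ would have a zero of order at least $p$. But this reduction is a nonzero polynomial in $1/X$ of degree less than $p/4$, and hence a rational function of $s$ of degree less than $p$. So $T''$ is a unit at the point, and (2.14) gives $p^2\mid T(x)$. In view of (2.16), all the divisibility assertions in (ii) and (iii) follow. For $x=1$, (2.14) also gives
$$T(1)T_1(1)\equiv\frac3{16}p^2\pmod{p^3}.\tag{2.17}$$

Let $\kappa$ be the value of $y^p$ at the point, and put $E=f-\kappa T$. As $f\equiv y^pT$ and $(y^p)'\equiv0$ modulo $p$, the values of $E$ and of all its derivatives at the point are divisible by $p$. So (2.14) gives there
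$$T''E-T'E'\equiv\langle T,E\rangle\equiv p^2y^p\pmod{p^3}.$$
In particular, $p^2\mid E$ at the point. The left side of (2.15) equals $TE'-T'E$, and differentiating twice gives
$$TE'''+T'E''-T''E'-T'''E\equiv pT''z^p\pmod{p^2}.$$
At the point this says that $E'\equiv-pz^p\pmod{p^2}$. Therefore
$$E\equiv\frac{p^2y^p-pz^pT'}{T''}\pmod{p^3}.$$
Dividing by $y$ and using (2.16), we obtain
$$P(x)\equiv\Big(\frac xp\Big)T(x)+\frac{(\frac xp)xp^2+2(\frac{x-1}p)(x-1)pT_1(x)}{4(x-1)T_2(x)-2T_1(x)}\pmod{p^3}.\tag{2.18}$$
With (2.4), this proves (1.5), and also (1.6) for $x=1$.

It remains to prove (1.6) for a general $x\equiv1\pmod p$. The element $g=(Tf'-T'f)/p$ of $B$ satisfies $g\equiv hz^\sigma\pmod{p^2}$ by Lemma 2.2. Hence
$$(f-T)(f+T)\equiv g^2\pmod{p^2},\qquad g\equiv Tz^p\pmod p.$$
Expand in $\mathbb Z_p[[z]]$, with $y=(1+z^2)^{1/2}$. Then $g^2$ lies in the ideal $(p^2,z^p)$.

The series $f$ and $T$ are even in $z$. By the case $x=1$, the constant term of $f+T$ is divisible by $p^2$. Its coefficient of $z^2$ is congruent to the unit $-2T_1(1)$ modulo $p$. It follows that $f-T\in(p^2,z^{p-2})$, so $p^2$ divides the coefficient of $z^2$ in $f-T$. Since $f-T\equiv(y^p-1)T\pmod p$, the coefficient of $z^4$ is divisible by $p$. Putting $z^2=x-1$ and using (2.18) at $1$, we get
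$$\sqrt x\,P(x)-T(x)\equiv P(1)-T(1)\equiv-\frac{p^2}{2T_1(1)}\pmod{p^3}.$$
This and (2.4) give (1.6), and Theorem 1.1 is proved. ∎

## 3. Proofs of Theorems 1.3 and 1.4

*Proof of Theorem 1.3.* Let $d_k=\sum_{m=0}^{p-1}(-1)^mu_k(m)$, so that $d_0=1$. Put $H(m)=(m^2-(k+1)(3k+2))v_k(m)$. By (2.1),
$$H(m+1)+H(m)=(k+1)\big(2(k+1)^3u_{k+1}(m)-(2k+1)^3u_k(m)\big).$$
Taking the alternating sum over $0\le m<p$ and using (2.2), we get
$$2(k+1)^3d_{k+1}\equiv(2k+1)^3d_k-(3k+2)p^2\pmod{p^4}\quad(0\le k\le p-2).$$
The coefficients on the right side of (1.10) start with $1$ and satisfy this recurrence exactly. Since $p\nmid2(k+1)$, the result follows by induction. ∎

*Proof of Theorem 1.4.* Put $Y_i=\sum_{m=0}^{p-1}m^iA_mt^m$ and
$$J=(1-34t+t^2)(2Y_0Y_2-Y_1^2)+(2t^2-34t)Y_0Y_1+(t^2-10t)Y_0^2.$$
Apéry's recurrence $(m+1)^3A_{m+1}=(2m+1)(17m^2+17m+5)A_m-m^3A_{m-1}$ gives
$$\begin{aligned}t\frac{dJ}{dt}&=2Y_0\big((1-34t+t^2)Y_3+(3t^2-51t)Y_2+(3t^2-27t)Y_1+(t^2-5t)Y_0\big)\\&=2p^3Y_0\,(A_{p-1}t^{p+1}-A_pt^p).\end{aligned}$$
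Since $J(0)=0$, only the terms of $J$ in $t^p$ and $t^{2p}$ survive modulo $p^3$. As $A_{p-1}\equiv1$ and $A_p\equiv5$ modulo $p$, we get
$$J\equiv p^2(t^{2p}-10t^p)\pmod{p^3}.\tag{3.1}$$

(i) Let $p\equiv5,7\pmod8$ and $t=1$. The field of the singular value $1$ is $\mathbb Q(\sqrt{-2})$, in which $p$ is inert. So Theorem 1.1 shows that $p^2$ divides $T(1)$ and $Y_0$. By [Su, (1.6)], $2Y_1+Y_0\equiv p\pmod{p^2}$. Hence (3.1) becomes
$$Y_0Y_2\equiv\frac{17}{64}p^2\pmod{p^3}.\tag{3.2}$$

To find $Y_2$ modulo $p$, put $H(m)=m(3(k+1)^2-m^2)v_k(m)/(k+1)^3$. By (2.1),
$$H(m+1)-H(m)=\big((2m+1)^2+(2k+1)^2\big)u_k(m)-(k+1)(4k+5)u_{k+1}(m).$$
Thus for $0\le k\le p-2$ we have
$$\sum_{m=0}^{p-1}(2m+1)^2u_k(m)\equiv(k+1)(4k+5)c_{k+1}-(2k+1)^2c_k\pmod p.$$
This also holds for $k=p-1$, when both sides vanish modulo $p$. Summing over $k$ gives $4Y_2\equiv-\sum_k(3k+1)c_k\pmod p$.

By (2.4), (2.9) and Lemma 2.3, $\sum_kc_kx^k\equiv x^nT(x)\pmod p$ coefficientwise. Therefore $4Y_2\equiv3T_1(1)\pmod p$. Comparing (3.2) with (2.17), we obtain (1.11).

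(ii) Let $p\equiv2\pmod3$ and $t=-1$. By [Su, (1.10)], $p^2\mid Y_0$. By [GZ, Theorem 1.1], $2Y_1+Y_0\equiv-p\pmod{p^2}$. Hence (3.1) becomes
$$Y_0Y_2\equiv\frac5{18}p^2\pmod{p^3}.\tag{3.3}$$

We treat $U_i=\sum_{k=0}^{p-1}k^i\binom{2k}k^3(w/16)^k$ in the same way (cf. [S2, Theorem 2.2]). The polynomial
$$I=(1-4w)(2U_0U_2-U_1^2)-4wU_0U_1-wU_0^2$$
satisfies $I(0)=0$ and
$$w\frac{dI}{dw}=-2p^3U_0\binom{2p}p^3\Big(\frac w{16}\Big)^p.$$
So $I\equiv-p^2w^p\pmod{p^3}$. Now take $w=1$. By (1.1), $p^2\mid U_0$. Guillera and Zudilin [GuZ] proved that $3U_1+U_0\equiv p\pmod{p^3}$. Therefore
$$U_0U_2\equiv\frac29p^2\pmod{p^3},\tag{3.4}$$
and in particular $p\nmid U_2$.

Finally, (2.1) gives
$$\big((2m+1)^2+(2k+1)^2\big)u_k(m)=2v_k(m+1)+2v_k(m).$$
Multiply by $(-1)^m$ and sum over $0\le k,m<p$. By (2.2) and Theorem 1.3, we get $Y_2\equiv-U_2\pmod p$. So (1.12) follows from (3.3) and (3.4). ∎

## 4. A related conjecture

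For each prime $p>3$, Corollary 1.1 determines all $x$ for which (1.2) holds modulo $p^2$.

*Example* 4.1. For $p=5$ we have $T(x)\equiv1-1/x\pmod5$. The singular values $-48$, $81/32$ and $9$ are congruent modulo $25$ to $2$, $8$ and $9$. So (1.2) holds modulo $25$ exactly when $x\equiv1\pmod5$ or $x\equiv2,8,9\pmod{25}$.

If instead $x$ is fixed and $p$ varies, we expect the following converse of Corollary 1.2.

**Conjecture 4.1.** *If a nonzero rational number $x$ is not a singular value, then (1.2) fails modulo $p^2$ for infinitely many primes $p$.*

*Remark* 4.1. We have no proof of this. By Corollary 1.1, it asks for infinitely many primes $p$ with $p\nmid T(x)$ and $x\not\equiv x_0\pmod{p^2}$. This is the analogue of the non-Wieferich problem for an arbitrary base, with singular values in place of roots of unity.

## References

[B] F. Beukers, *Supercongruences using modular forms*, arXiv:2403.03301.

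[C] S. Cooper, *Ramanujan's Theta Functions*, Springer, Cham, 2017.

[Co] D. A. Cox, *Primes of the Form $x^2+ny^2$*, 2nd ed., Wiley, Hoboken, 2013.

[GuZ] J. Guillera and W. Zudilin, *"Divergent" Ramanujan-type supercongruences*, Proc. Amer. Math. Soc. **140** (2012), 765–777.

[GZ] V. J. W. Guo and J. Zeng, *Proof of some conjectures of Z.-W. Sun on congruences for Apéry polynomials*, J. Number Theory **132** (2012), 1731–1740.

[S1] Z.-H. Sun, *Congruences involving binomial coefficients and Apéry-like numbers*, arXiv:1803.10051.

[S2] Z.-H. Sun, *Congruences involving the products of three binomial coefficients II*, arXiv:2611.16834.

[SY] Z.-H. Sun and D. Ye, *Supercongruences via Beukers' method*, arXiv:2408.09776.

[Su] Z.-W. Sun, *On sums of Apéry polynomials and related congruences*, J. Number Theory **132** (2012), 2673–2699.

[WS] C. Wang and Z.-W. Sun, *$p$-adic analogues of hypergeometric identities and their applications*, arXiv:1910.06856.
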